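\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ms}{\mathscr}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Normal forms of stable corank $1$ frontals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification of corank $1$ stable frontals from $\C^3$ to $\C^4$, due to Mu\~noz-Cabello, Nu\~no-Ballesteros and Oset Sinha. We show that a change of one variable turns the equation of the tangent lines of a corank $1$ frontal into the integral of a product of two polynomials, and that the frontal is stable exactly when the coefficients are independent. The proof uses neither Legendrian deformation theory nor the analytic classification of plane curves, and it classifies the stable corank $1$ multigerms from $\C^n$ to $\C^{n+1}$ for every $n$. Finally, we recover the infinitesimal criterion for stability and the frontal Mather-Gaffney criterion in corank $1$.
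\end{abstract}

\maketitle

\section{Introduction}

Frontals are parametrised hypersurfaces whose field of tangent hyperplanes extends across the singular set. They include the wave fronts of Arnol'd \cite{AGV}, for which the map and its tangent hyperplanes together form an immersion. They also include singularities such as the folded Whitney umbrella, which occur in differential geometry \cite{FSUY}. A frontal is stable if it cannot be changed by deforming it through frontals.

In \cite{Ishikawa}, Ishikawa proved stability and versality theorems for singular Legendrian maps of corank at most $1$. Mu\~noz-Cabello, Nu\~no-Ballesteros and Oset Sinha \cite{MNO} transferred this theory to frontals and used it to classify the stable frontals of corank $1$ from $\C^3$ to $\C^4$: there are five monogerms, and the multigerms are obtained by putting stable branches in general position. The case of surfaces had been treated in \cite{Nuno}. The proof in \cite{MNO} rests on Ishikawa's theorems, on a frontal Kodaira-Spencer map, on a formula for the frontal codimension of a plane curve, and on a case analysis of the classification of plane branches of multiplicity at most $4$ \cite{HH}.

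Our aim is to prove this classification directly. A frontal of corank $1$ is a family of plane curves $y\mapsto(p,q)$ with slope $\mu=q_y/p_y$. In coordinates $(P,Q)$ on the plane, the tangent line at $y$ has equation $G=0$, where
\[
G=Q-q+\mu\,(p-P),\qquad G_y=(p-P)\,\mu_y .
\]
A change of the variable $y$ makes $G$ a polynomial, and the two factors of its derivative are then polynomials as well. Their coefficients, together with the constant term of $G$, determine the frontal. Both the normal forms and their stability follow from this.

In Section \ref{frontals} we fix the definitions and attach two multiplicities to each branch. Section \ref{reduction} carries out the reduction to polynomials. In Section \ref{stability} we classify the stable multigerms in all dimensions (Theorem \ref{main}) and read off the theorem of \cite{MNO} (Theorem \ref{dim3}). The classification quotes only the Weierstrass theorems and the versal deformation of the function $y^e$. To check that the five germs are versal unfoldings of the plane curves listed in \cite{MNO}, we also use the ordinary versality theorem. Section \ref{infinitesimal}, which is not needed for the classification, derives two further results of \cite{MNO} in corank $1$.

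Several ingredients are not new. The function $G$ is the classical generating family of a wave front \cite{AGV}, and it is written in this form in \cite[\S 2.3]{MNO2}. There $\mu_y$ is a unit; here we allow it to vanish and keep track of it as a second factor. The use of $p$ and $\mu$ as free data is taken from \cite{Ishikawa}. Spaces of polynomials were used as models of singular Lagrangian varieties, including open Whitney umbrellas, by Givental' \cite{Givental}. Viewing a germ as a pullback of a stable one is Damon's approach \cite{Damon}, and our rank condition for stability is modelled on Morin's \cite{Morin}.

As in the classification theorem of \cite{MNO}, all germs are holomorphic and all branches have corank at most $1$.

\section{Frontal map germs}\label{frontals}

Let $f\colon(\C^n,S)\to(\C^{n+1},0)$ be a map germ, with $S$ finite. We write $\ms O_n$ for the ring of function germs on $(\C^n,0)$ and $\mathfrak m_n$ for its maximal ideal.

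\begin{definition}
The germ $f$ is \textbf{frontal} if there is a nowhere vanishing $1$-form $\nu$ along $f$ with $\nu\circ df=0$. It is \textbf{proper} if, in addition, its singular set is nowhere dense. In that case $[\nu]$ is determined by $f$, and the map $\tilde f=(f,[\nu])$ into $PT^*\C^{n+1}$ is the \textbf{Nash lift} of $f$.
\end{definition}

\begin{definition}
An unfolding $F=(f_t,t)$ of $f$, with $t\in\C^d$, is \textbf{frontal} if the map germ $F$ is frontal. It is \textbf{trivial} if $f_t\circ\phi_t=\psi_t\circ f$ for some unfoldings $(\phi_t,t)$ and $(\psi_t,t)$ of the identity. We call $f$ \textbf{stable} if all its frontal unfoldings are trivial. A frontal unfolding $F$ is \textbf{versal} if every frontal unfolding of $f$ is equivalent, as an unfolding, to a pullback of $F$.
\end{definition}

These notions are invariant under $\ms A$-equivalence, that is, under changes of coordinates in the source and target.

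\begin{lemma}[cf. \cite{Ishikawa,Nuno}]\label{prenormal}
Let $f\colon(\C^n,0)\to(\C^{n+1},0)$ be a proper frontal of corank at most $1$.
\begin{enumerate}
\item There are coordinates $(x,y)\in\C^{n-1}\times\C$ in the source and $z=(x,P,Q)$ in the target such that
\begin{equation}\label{eq:prenormal}
f=(x,p,q),\qquad q_y=\mu p_y,\qquad p_y\not\equiv0,
\end{equation}
for some $\mu\in\ms O_n$. Conversely, every germ of this form is a proper frontal.
\item After composition with an unfolding of the identity in the source, every frontal unfolding of $f$ has the form \eqref{eq:prenormal}, with $(x,t)$ in place of $x$. Its functions $p,q,\mu$ restrict to those of $f$ at $t=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f$ has rank at least $n-1$, we can write $f=(x,p,q)$. The condition $\nu\circ df=0$ reads
\[
\nu_Pp_y+\nu_Qq_y=0,\qquad \nu_{x_j}=-\nu_Pp_{x_j}-\nu_Qq_{x_j}.
\]
Hence $\nu_P$ and $\nu_Q$ do not both vanish at $0$. Exchanging $P$ and $Q$ if necessary, we may take $\mu=-\nu_P/\nu_Q$. The singular set is then $\{p_y=0\}$. For the converse, take
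\begin{equation}\label{eq:nu}
\nu=dQ-\mu\,dP-\sum_j\lambda_j\,dx_j,\qquad \lambda_j=q_{x_j}-\mu p_{x_j}.
\end{equation}

Given a frontal unfolding, use the first $n-1$ components of $f_t$ as the coordinates $x$. As before, $\nu_Pp_y+\nu_Qq_y=0$, and $\nu_P,\nu_Q$ do not both vanish at $0$. At $t=0$ we get $(\nu_P+\mu\nu_Q)p_y=0$, so $\nu_P=-\mu\nu_Q$ there. Therefore $\nu_Q(0)\neq0$ and $-\nu_P/\nu_Q$ extends $\mu$.
\end{proof}

We refer to \eqref{eq:prenormal} as a \textbf{prenormal form}. Each branch of a multigerm is put in prenormal form using its own target coordinates.

\begin{definition}
The \textbf{type} of a proper frontal $f$ at a point of the source is the pair $(m,k)$, where $m$ and $k$ are the dimensions, possibly infinite, of the local algebras of $f$ and $\tilde f$ at that point.
\end{definition}

The type is an $\ms A$-invariant, because diffeomorphisms of $\C^{n+1}$ lift to $PT^*\C^{n+1}$.

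\begin{lemma}\label{type}
In prenormal form, the type at $(x_0,y_0)$ is given by
\[
m=1+\ord p_y,\qquad k=1+\min\{\ord p_y,\ord\mu_y\},
\]
where $\ord$ is the order at $y_0$ of the restriction to $x=x_0$. In particular, $k\le m$.
\end{lemma}

\begin{proof}
The local algebra of a map $(x,h_1,\dots,h_l)$ has dimension $1+\min_i\ord\p_yh_i$. We apply this to $f$ and to $\tilde f=(x,p,q,\mu,\lambda_1,\dots,\lambda_{n-1})$, noting that $q_y=\mu p_y$ and $\p_y\lambda_j=\mu_{x_j}p_y-p_{x_j}\mu_y$.
\end{proof}

For positive integers $m$ and $k$, define a map on $(\C^{n+1}\times\C,0)$, with values in $\C^{m+k}$, by
\begin{equation}\label{eq:J}
J(z,y)=\big(p-P,\ \p_yp,\dots,\p_y^{m-1}p,\ \ q-Q,\ \p_y\mu,\dots,\p_y^{k-1}\mu\big).
\end{equation}
Unless otherwise stated, $(m,k)$ is the type of $f$ at $0$, assumed finite. For a multigerm with branches $f_1,\dots,f_r$ we put
\[
J(z,y_1,\dots,y_r)=\big(J_1(z,y_1),\dots,J_r(z,y_r)\big).
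\]

\section{Polynomial reduction of a corank $1$ frontal}\label{reduction}

Fix integers $m\geq k\geq1$ and consider the polynomials
\begin{align*}
A(w)&=w^m+a_{m-2}w^{m-2}+\dots+a_1w+a_0,\\
B(w)&=w^{k-1}+b_{k-1}w^{k-2}+\dots+b_2w+b_1,\\
W(w)&=c+\int_0^wA(s)B(s)\,ds.
\end{align*}
Thus $A=w$ if $m=1$, and $B=1$ if $k=1$. The coefficients $(a,b,c)$ range over $\C^{m+k-1}$. Let
\[
X_{m,k}=\{(a,b,c,w):A(w)=W(w)=0\},
\]
and let $f_{m,k}\colon(X_{m,k},0)\to(\C^{m+k-1},0)$ be the projection which forgets $w$.

The germ $f_{1,1}$ is the inclusion of the origin in $\C$. For $m\geq2$ we can solve the two equations for $P=-a_0$ and $Q=c$. Writing $y$ for $w$ and integrating by parts, we obtain
\begin{equation}\label{eq:model}
\begin{gathered}
f_{m,k}(a_1,\dots,a_{m-2},b,y)=\Big(a_1,\dots,a_{m-2},\,b,\ p,\ \int_0^y\mu\,p_y\,dy\Big),\\
p=y^m+\sum_{j=1}^{m-2}a_jy^j,\qquad \mu=\frac{y^k}{k}+\sum_{j=1}^{k-1}b_j\frac{y^j}{j}.
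\end{gathered}
\end{equation}
This is a frontal of type $(m,k)$ in prenormal form.

\begin{example}
The germs $f_{2,1}$, $f_{3,1}$ and $f_{4,1}$ are the cusp, the swallowtail and the butterfly. The germ $f_{2,2}=(b,y^2,\frac14y^4+\frac23by^3)$ is $\ms A$-equivalent to the folded Whitney umbrella $(b,y^2,by^3)$.
\end{example}

We shall show that every branch of finite type $(m,k)$ is a pullback of $f_{m,k}$. For this we use the versal deformation of a power of one variable.

\begin{theorem}[\cite{Levinson}; {\cite[\S 8]{AGV}}]\label{levinson}
Let $G(z,y)$ be a holomorphic germ at $0\in\C^N\times\C$ such that $G(0,y)$ has finite order $e\geq2$. There are a germ $w(z,y)$, with $w(0)=0$ and $w_y(0)\neq0$, and germs $\alpha_j\in\mathfrak m_N$ such that
\[
G=\frac{w^e}{e}+\alpha_{e-2}(z)w^{e-2}+\dots+\alpha_0(z).
\]
\end{theorem}

\begin{proposition}\label{key}
Let $f$ be a branch of finite type $(m,k)$ in prenormal form. There are a germ $w(z,y)$, with $w(0)=0$ and $w_y(0)\neq0$, and a map germ $g\colon(\C^{n+1},0)\to(\C^{m+k-1},0)$ with the following properties:
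\begin{enumerate}
\item[(a)] in the coordinates $(z,w)$, the graph $\{P=p,\ Q=q\}$ of $f$ is
\[
\{(z,w):(g(z),w)\in X_{m,k}\};
\]
\item[(b)] the components of $J$ generate the same ideal as $w$ and the components of $g$.
\end{enumerate}
\end{proposition}

We call $(w,g)$ a \textbf{polynomial reduction} of $f$. The map $(x,y)\mapsto(f(x,y),y)$ is an isomorphism from the source onto the graph, and it identifies $f$ with the projection of the graph to $\C^{n+1}$.

\begin{proof}
We may assume that $\mu_y(0,y)$ has order exactly $k-1$. If it does not, then $k=m$, and we replace $Q$ by $Q+P^2$. This replaces $\mu$ by $\mu+2p$ and changes neither the graph nor the ideal generated by $J$.

Put $G=Q-q+\mu(p-P)$. Since $q_y=\mu p_y$, we have
\[
G_y=(p-P)\,\mu_y ,
\]
so $G(0,y)$ has order $m+k$. Choose $w$ by Theorem \ref{levinson}. Then $G$ is a polynomial in $w$, and $\p G/\p w$ is a Weierstrass polynomial.

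By the preparation theorem, $p-P$ and $\mu_y$ are unit multiples of Weierstrass polynomials $A(w)$ and $B(w)$, of degrees $m$ and $k-1$, with coefficients in $\ms O_{n+1}$. Adding an element of $\mathfrak m_{n+1}$ to $w$, we remove the term of degree $m-1$ from $A$. The Weierstrass polynomials $\p G/\p w$ and $AB$ differ by a unit, so they are equal. Hence
\[
G=c(z)+\int_0^wA(s)B(s)\,ds=W(w)
\]
for some $c\in\mathfrak m_{n+1}$. Let $g(z)=(a(z),b(z),c(z))$ be the list of coefficients. Item (a) follows from the equality of ideals
\begin{equation}\label{eq:ideal}
(p-P,\ q-Q)=(p-P,\ G)=(A,W).
\end{equation}

By Leibniz's rule, an ideal of the form $(h,\p_yh,\dots,\p_y^{\,l}h)$ is unchanged if $h$ or $\p_y$ is multiplied by a unit. As $\p_w$ is a unit multiple of $\p_y$, this and \eqref{eq:ideal} show that $J$ generates the ideal
\[
\big(A,A',\dots,A^{(m-1)},\ B,B',\dots,B^{(k-2)},\ W\big).
\]
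Here $A^{(m-1)}=m!\,w$. Modulo $w$, the other generators are non-zero constant multiples of the components of $g$. This proves (b).
\end{proof}

\begin{corollary}\label{Jg}
Let $(w_i,g_i)$ be polynomial reductions of the branches $f_1,\dots,f_r$ of a multigerm. Then $J$ is a submersion at $0$ if and only if $g=(g_1,\dots,g_r)$ is.
\end{corollary}

\begin{proof}
The maps $J$ and $(w_1,g_1,\dots,w_r,g_r)$ have the same number of components and generate the same ideal, so one is a submersion if and only if the other is. Since $(z,w_1,\dots,w_r)$ is a coordinate system, the second map is a submersion if and only if $g$ is.
\end{proof}

\section{Stability of frontal map germs}\label{stability}

Let $m_i\geq k_i\geq1$ and $d_i=m_i+k_i-1$ for $i=1,\dots,r$, and suppose that
\begin{equation}\label{eq:bound}
d_1+\dots+d_r\leq n+1.
\end{equation}
Write $\C^{n+1}=\C^{d_1}\times\dots\times\C^{d_r}\times\C^l$. The \textbf{normal form} with types $(m_i,k_i)$ is the multigerm whose $i$-th branch is the product of $f_{m_i,k_i}$, mapping to the $i$-th factor, and the identity of all the other factors.

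\begin{theorem}\label{main}
Let $f\colon(\C^n,S)\to(\C^{n+1},0)$ be a proper frontal of corank at most $1$, with its branches $f_1,\dots,f_r$ in prenormal form. The following are equivalent:
\begin{enumerate}
\item $f$ is stable;
\item every branch has finite type and $J$ is a submersion at $0$;
\item $f$ is $\ms A$-equivalent to a normal form.
\end{enumerate}
Two stable multigerms are $\ms A$-equivalent if and only if their branches have the same types, up to order.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. For each branch, choose positive integers $m$ and $k$ not exceeding the respective entries of its type, and use them to define $J$. Deform that branch by
\begin{gather*}
p_u=p+\sum_{j=0}^{m-1}u_j\frac{y^j}{j!},\qquad
\mu_u=\mu+\sum_{j=1}^{k-1}u_{m+j}\frac{y^j}{j!},\\
q_u=q(x,0)+u_m+\int_0^y\mu_u\,\p_yp_u\,dy,
\end{gather*}
with separate parameters for separate branches. By Lemma \ref{prenormal}, this is a frontal unfolding $(f_u,u)$ of $f$. Let $J_u$ be defined by \eqref{eq:J} from $p_u,q_u,\mu_u$. By construction, $J_u(0)=u$.

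Since $f$ is stable, $f_u\circ\phi_u=\psi_u\circ f$. Let $S=\{s_1,\dots,s_r\}$. The points $\phi_u(s_i)$ have the common image $z(u)=\psi_u(0)$, and the type of $f_u$ at $\phi_u(s_i)$ is that of $f$ at $s_i$. If $y_i(u)$ is the last coordinate of $\phi_u(s_i)$, Lemma \ref{type} gives
\[
J_u\big(z(u),y_1(u),\dots,y_r(u)\big)=0.
\]
Differentiating at $u=0$, we see that the derivatives of $u\mapsto J_u(0)$ lie in the image of the differential of $J$ at $0$. As $J_u(0)=u$, the map $J$ is a submersion. In particular $m+k\leq n+1+r$ for all our choices. Hence the types are finite, and we may take $(m,k)$ to be the type of each branch.

$(2)\Rightarrow(3)$. Take polynomial reductions $(w_i,g_i)$ of the branches. By Corollary \ref{Jg}, $g$ is a submersion. Therefore \eqref{eq:bound} holds and $g$ extends to a coordinate system $(g,\rho)$ on $(\C^{n+1},0)$. In these coordinates, Proposition \ref{key}(a) says that the graph of $f_i$ is the product of $X_{m_i,k_i}$ and the other factors. Thus $f$ is a normal form.

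$(2)\Rightarrow(1)$. Let $F=(f_t,t)$ be a frontal unfolding, with $t\in\C^d$, and write its branches as in Lemma \ref{prenormal}(2). By Lemma \ref{type}, they have the same types as the branches of $f$. Take polynomial reductions $w_i(z,t,y)$, $g_i(z,t)$ of the branches of $F$. Their restrictions to $t=0$ are polynomial reductions of the $f_i$, so $g(\cdot,0)$ is a submersion by Corollary \ref{Jg}. The implicit function theorem gives an unfolding $(\psi_t,t)$ of the identity such that
\[
g(\psi_t(z),t)=g(z,0).
\]
By Proposition \ref{key}(a), the map $(z,t,w)\mapsto(\psi_t(z),t,w)$ sends the product of the graph of $f_i$ and $\C^d$ isomorphically onto the graph of the $i$-th branch of $F$. It preserves $t$ and is the identity at $t=0$. These maps therefore define an unfolding $(\phi_t,t)$ of the identity in the source, with $f_t\circ\phi_t=\psi_t\circ f$.

$(3)\Rightarrow(1)$. It is enough to check that a normal form satisfies (2). If $m_i\geq2$, then \eqref{eq:model} shows that the linear parts of the components of $J_i$ span the same space as $y_i$ and the coordinates of $\C^{d_i}$. If $m_i=1$, the branch is $(x,y_i,0)$ and $J_i=(y_i-P,-Q)$, where $Q$ is the coordinate of $\C^{d_i}$. Hence $J$ is a submersion.

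Finally, the types are $\ms A$-invariant and determine the normal form.
\end{proof}

Let $f_i$ be a stable branch. By Lemma \ref{type} and Proposition \ref{key}(b), $g_i^{-1}(0)$ is the image of the set of points near $s_i$ at which $f_i$ has type $(m_i,k_i)$. It is a submanifold of codimension $d_i$, along which $f_i$ is a product. We denote its tangent space at $0$ by $\tau(f_i)$.

\begin{corollary}\label{multi}
A proper frontal of corank at most $1$ is stable if and only if its branches are stable and the spaces $\tau(f_1),\dots,\tau(f_r)$ are in general position.
\end{corollary}

\begin{proof}
The map $g$ is a submersion if and only if each $g_i$ is a submersion and the kernels of the $dg_i$ at $0$ are in general position. Now apply Corollary \ref{Jg} and Theorem \ref{main} to $f$ and to each branch.
\end{proof}

\begin{remark}
The stable monogerms $(\C^n,0)\to(\C^{n+1},0)$ of corank $1$ are thus the germs $f_{m,k}\times\id$ with
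\[
m\geq2,\qquad 1\leq k\leq m,\qquad m+k\leq n+2.
\]
There are $\lfloor(n+2)^2/4\rfloor-1$ of them. A list indexed by two multiplicities, valid in every dimension, was conjectured at the end of \cite{MNO}. The inequalities above give the exact range of the indices.
\end{remark}

\subsection{Stable frontals in dimension $3$}

Table \ref{table} lists five germs $(u,v,y)\mapsto(u,v,p,q)$, with the names used in \cite{MNO}. The last three formulas in the table of the arXiv version of \cite{MNO} contain misprints: as printed, $p_y$ does not divide $q_y$. They are corrected here.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
Name & Type & Plane curve & Versal frontal unfolding\\
\hline\hline
$A_{2,0}$ & $(2,1)$ & $(y^2,y^3)$ & $p=y^2$, \ $q=y^3$, \ $\mu=\frac32y$\\
\hline
$A_{2,1}$ & $(2,2)$ & $(y^2,y^5)$ & $p=y^2$, \ $q=y^5+uy^3$, \ $\mu=\frac12(5y^3+3uy)$\\
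\hline
$A_{3,0}$ & $(3,1)$ & $(y^3,y^4)$ & $p=y^3+3uy$, \ $q=y^4+2uy^2$, \ $\mu=\frac43y$\\
\hline
$A_{3,1}$ & $(3,2)$ & $(y^3,y^5)$ & $p=y^3+3uy$, \ $q=y^5+vy^4+2uvy^2-5u^2y$,\\
&&& $\mu=\frac13(5y^2+4vy-5u)$\\
\hline
$A_{4,0}$ & $(4,1)$ & $(y^4,y^5+y^7)$ & $p=y^4+6vy^2+8uy$,\\
&&& $q=y^7+y^5+v(5-21v)y^3+u(5-42v)y^2-28u^2y$,\\
&&& $\mu=\frac14\big(7y^3+(5-21v)y-14u\big)$\\
\end{tabular}
\medskip
\caption{The stable frontals $(\C^3,0)\to(\C^4,0)$ of corank $1$.}\label{table}
\end{table}

\begin{theorem}[\cite{MNO}]\label{dim3}
Up to $\ms A$-equivalence, the stable proper frontals $(\C^3,0)\to(\C^4,0)$ of corank $1$ are exactly the five germs in Table \ref{table}. Each is a versal frontal unfolding of the plane curve in its row. The stable multigerms of corank at most $1$ are obtained by putting these germs and immersions in general position. There is one class for each collection of types with $\sum_i(m_i+k_i-1)\leq4$.
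\end{theorem}

\begin{proof}
The pairs with $m\geq2$, $1\leq k\leq m$ and $m+k\leq5$ are the five in the table. Each row satisfies $q_y=\mu p_y$ and has the stated type. Up to non-zero constants, the linear parts of $\p_yp,\dots,\p_y^{m-1}p,\p_y\mu,\dots,\p_y^{k-1}\mu$ in the five rows are
\[
(y),\qquad(y,u),\qquad(u,y),\qquad(u,y,5y+2v),\qquad(u,v,y).
\]
They are independent in each case, and they do not involve $P$ or $Q$, so $J$ is a submersion. The classification now follows from Theorem \ref{main} and Corollary \ref{multi}.

It remains to check versality, for which we follow the idea of frontal reduction from \cite{MNO}. We use the ordinary versality theorem \cite[Chapter 5]{MN}: an unfolding of a curve $\gamma$ is $\ms A$-versal if its initial speeds span
\[
T^1\gamma=\ms O_1^2\big/\big(\ms O_1\gamma'+(\gamma^*\ms O_2)^2\big).
\]
This space is spanned by the vectors $(y^j,0)$ and $(0,y^j)$, with $j$ a gap of the semigroup of $\gamma$. The relations $y^i\gamma'=0$ eliminate the following ones, in the order shown:
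\[
\begin{array}{lll}
\text{gaps} & i & \text{eliminated vectors}\\ \hline
1 & 0 & (y,0)\\
1,3 & 0,2 & (y,0),(y^3,0)\\
1,2,5 & 0,2,3 & (y^2,0),(0,y^5),(y^5,0)\\
1,2,4,7 & 0,2,3,5 & (y^2,0),(y^4,0),(0,y^7),(y^7,0)\\
1,2,3,6,7,11 & 8,7,4,2,1,3,0 & (y^{11},0),(0,y^{11}),(y^7,0),(0,y^6),\\
&&(0,y^7),(y^6,0),(y^3,0)
\end{array}
\]
In the last row we use that $\gamma^*\ms O_2$ contains $y^4$, $y^5+y^7$, $y^8$, $y^{10}$ and $y^{12}\ms O_1$. In each row, the remaining vectors lie in the span of the initial speeds of
\[
\Gamma=\big(p,\ q+c_1y+\dots+c_{m-1}y^{m-1}\big),
\]
with parameters $u,v,c$. Hence $\Gamma$ is $\ms A$-versal.

Any frontal unfolding of $\gamma$ is therefore equivalent to a pullback of $\Gamma$, and this pullback is frontal. By Lemma \ref{prenormal}(2), $p_y$ divides $q_y+\sum jc_jy^{j-1}$ in the pullback, so it divides $\sum jc_jy^{j-1}$. As $p_y/m$ is a Weierstrass polynomial of degree $m-1$, all the $c_j$ pull back to $0$. The unfolding is thus equivalent to a pullback of the one in the table.
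\end{proof}

\section{Infinitesimal stability and finite frontal codimension}\label{infinitesimal}

We keep the hypotheses of Theorem \ref{main}. Let $\ms F(f)$ be the set of initial speeds of the $1$-parameter frontal unfoldings of $f$. It contains $T\ms A_ef=tf(\theta_n)+\omega f(\theta_{n+1})$, where $\theta_n$ and $\theta_{n+1}$ are the modules of vector fields in the source and target, $tf(\xi)=df\circ\xi$ and $\omega f(\eta)=\eta\circ f$. The next two results are proved in \cite{MNO} by means of \cite{Ishikawa}.

\begin{proposition}\label{inf}
The germ $f$ is stable if and only if $\ms F(f)=T\ms A_ef$.
\end{proposition}

\begin{proof}
If $f$ is stable, differentiate the trivialisations. For the converse, take the unfolding $f_u$ from the proof of $(1)\Rightarrow(2)$ in Theorem \ref{main}, and let a dot denote the derivative at $u=0$ with respect to one parameter. By that proof, it suffices to show that $\dot J(0)$ lies in the image of $dJ$ at $0$.

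Write $\dot f=tf(\xi)+\omega f(\eta)$. The initial speed of the Nash lift is then $t\tilde f(\xi)+\omega\tilde f(\tilde\eta)$, where $\tilde\eta$ is the lift of $\eta$ to $PT^*\C^{n+1}$: this holds at the immersive points, which are dense. So on each branch, for some function $h$,
\[
0=\xi(x)+\eta_x\circ f,\quad \dot p=\xi(p)+\eta_P\circ f,\quad \dot q=\xi(q)+\eta_Q\circ f,\quad \dot\mu=\xi(\mu)+h\circ\tilde f.
\]
Restrict to $x=0$. Functions of $f$ are constant modulo $y^m$, functions of $\tilde f$ are constant modulo $y^k$, and $yp_y\in(y^m)$, $y\mu_y\in(y^k)$. Hence, if $\xi^0$ is the constant field with value $\xi(0)$, we have $\xi^0(x)=-\eta_x(0)$ and
\[
\dot p\equiv\xi^0(p)+\eta_P(0)\pmod{y^m},\qquad \dot\mu\equiv\xi^0(\mu)+\text{const}\pmod{y^k}.
\]
Together with the value of $\dot q$ at $0$, this says that $\dot J(0)$ is the image under $dJ$ of $\big(-\eta(0),\xi^0(y_1),\dots,\xi^0(y_r)\big)$.
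\end{proof}

\begin{theorem}[Frontal Mather-Gaffney criterion]
If $f$ is finite, then $\ms F(f)/T\ms A_ef$ has finite dimension if and only if $f$ has a representative whose multigerms over all points $z\neq0$ are stable.
\end{theorem}

\begin{proof}
We claim that a vector field $\zeta$ along a branch belongs to $\ms F(f)$ if and only if $\nu(\p_y\zeta)\in(p_y)$, with $\nu$ as in \eqref{eq:nu}. Both conditions are unchanged on adding $tf(\xi_j\,\p/\p x_j)$ to $\zeta$: the first by composing with a flow, and the second because $\nu(f_{x_j})=0$ and $\nu(f_{x_jy})=\mu_{x_j}p_y$. We may thus assume that $\zeta=(0,a,b)$. If $\zeta\in\ms F(f)$, differentiating $q_y=\mu p_y$ in the unfolding gives $b_y-\mu a_y\in(p_y)$. Conversely, if $b_y-\mu a_y=\sigma p_y$, then $\zeta$ is the initial speed of the frontal unfolding
\[
p_t=p+ta,\qquad q_t=q(x,0)+tb(x,0)+\int_0^y(\mu+t\sigma)\,\p_yp_t\,dy.
\]

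The map $\zeta\mapsto\nu(\p_y\zeta)\bmod p_y$ is $\ms O_{n+1}$-linear, since $\p_y(h\circ f)\in(p_y)$ for every $h$. For a finite representative, it is therefore a morphism between direct images of coherent sheaves, and its kernel is coherent. The quotient of this kernel by the images of $tf$ and $\omega f$ is a coherent sheaf with stalk $\ms F(f)/T\ms A_ef$ at $0$. By Proposition \ref{inf}, its support is the set of points over which $f$ is unstable. R\"uckert's Nullstellensatz finishes the proof.
\end{proof}

\begin{remark}
In \cite{MNO}, $\tau(f)$ is defined as the space of values $\eta(0)$ such that $\omega f(\eta)\in tf(\theta_n)+\mathfrak m_{n+1}\ms F(f)$. For a stable branch this agrees with the space used in Corollary \ref{multi}. Indeed, since $\ms F(f)=T\ms A_ef$, it is the space of values at $0$ of the fields $\eta$ with $\omega f(\eta)\in tf(\theta_n)$. The flow of such a field preserves types, and hence preserves $g^{-1}(0)$. Conversely, in the normal form every constant field tangent to $g^{-1}(0)$ is of this kind.
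\end{remark}

\end{document}
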